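\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\Stop}{\operatorname{Stop}}
\newcommand{\Good}{\operatorname{Good}}
\newcommand{\wit}{\widetilde}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
{\theoremstyle{remark}\newtheorem{remark}[teo]{Remark}}
\numberwithin{equation}{section}

\title[Jump inequalities for singular integrals with odd kernel]
{Jumps, variation and oscillation for singular integrals with odd kernel and non-doubling measures}
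\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20, 42B25; Secondary 28A75.}
\keywords{Jump inequality, $\rho$-variation, oscillation, Jones energy.}

\begin{document}

\begin{abstract}
Let $\mu$ be a measure in $\R^d$ with growth of degree $n$ whose Jones energy satisfies a Carleson condition. We prove the endpoint $\lambda$-jump inequality, and the $\rho$-variation and oscillation inequalities, for the rough truncations of singular integrals with odd kernel. They hold in $L^p(\mu)$ for $1<p<\infty$, and in weak form for finite measures. No doubling or lower regularity is assumed, and the kernel needs only one derivative. The condition on $\mu$ is necessary, and the smoothness of the kernel cannot be lowered. In codimension one, all these inequalities follow from the $L^2(\mu)$ boundedness of the Riesz transform.
\end{abstract}

\maketitle

\section{Introduction}

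Variation, oscillation and jump inequalities quantify the pointwise convergence of a family of operators. They originate in martingale theory \cite{Le,PX}, and they were carried to ergodic averages and to Euclidean singular integrals in \cite{Bo,JKRW,CJRW,JSW}. Mas and Tolsa \cite{MT1} obtained variation and oscillation estimates for singular integrals on Lipschitz graphs. Here we prove the endpoint jump inequality, which is left aside in \cite{MT1}, and we determine the measures and the smoothness of the kernel for which these estimates hold.

Let $0<n<d$ be integers. We consider odd, locally Lipschitz kernels $K:\R^d\setminus\{0\}\to\R$ such that
\begin{equation}\label{K}
|K(x)|\le C|x|^{-n}\quad\text{and}\quad|\nabla K(x)|\le C|x|^{-n-1}\quad\text{a.e.}
\end{equation}
For a measure $\nu$, set
$$T_t\nu(x)=\int_{|x-y|>t}K(x-y)\,d\nu(y),$$
and let $\TT\nu(x)$ be the function $t\mapsto T_t\nu(x)$ on $(0,\infty)$. We write $\TT^\mu f=\TT(f\mu)$. The Riesz transform corresponds to the vector kernel $x/|x|^{n+1}$, and its truncations are denoted by $R_t$. Vector and complex kernels are treated componentwise.

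A \emph{chain} is a finite family of intervals $[s_m,t_m]\subset(0,\infty)$ with disjoint interiors. Given $a:(0,\infty)\to\R$, put $\Delta_ma=a(t_m)-a(s_m)$. The $\rho$-variation and the number of $\lambda$-jumps of $a$ are
$$\VV_\rho(a)=\sup\Big(\sum_m|\Delta_ma|^\rho\Big)^{1/\rho},\qquad
N_\lambda(a)=\sup\#\{m:|\Delta_ma|>\lambda\},$$
with suprema over all chains. Given a decreasing sequence $\{r_m\}_{m\in\Z}$ of positive numbers, the oscillation $\OO(a)$ is defined like $\VV_2(a)$, using only the chains with $[s_m,t_m]\subset[r_{m+1},r_m]$.

For a Radon measure $\nu$, let $\theta_\nu(x,r)=r^{-n}\nu(B(x,r))$ and
$$\beta_\nu(x,r)^2=\inf_L\frac1{r^n}\int_{B(x,r)}\frac{\dist(y,L)^2}{r^2}\,d\nu(y),$$
where $L$ runs over the $n$-planes. The \emph{Jones energy} of $\nu$ is
$$\JJ(\nu)=\int\!\!\int_0^\infty\beta_\nu(x,r)^2\,\theta_\nu(x,r)\,\frac{dr}r\,d\nu(x).$$
We will assume that
\begin{align}
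\mu(B(x,r))&\le c_0r^n&&\text{for all }x\in\R^d,\ r>0,\label{growth}\\
\JJ(\mu|_Q)&\le c_1\mu(Q)&&\text{for all cubes }Q\subset\R^d.\label{jones}
\end{align}
Surface measure on a Lipschitz graph and, more generally, every uniformly $n$-rectifiable measure satisfies these conditions (see \cite{DS,JNT}). They also allow non-doubling measures and measures with zero $n$-dimensional density. Let $M(\R^d)$ be the space of finite real measures. Our main result is the following.

\begin{teo}\label{main}
Let $K$ be an odd kernel satisfying \eqref{K}, and let $\mu$ satisfy \eqref{growth} and \eqref{jones}. Let $\SSS$ be any of the functionals
$$\lambda N_\lambda^{1/2}\quad(\lambda>0),\qquad\VV_\rho\quad(\rho>2),\qquad\OO.$$
Then
\begin{itemize}
\item $\SSS\circ\TT^\mu$ is bounded in $L^p(\mu)$ for $1<p<\infty$, and
\item $\SSS\circ\TT$ is bounded from $M(\R^d)$ to $L^{1,\infty}(\mu)$.
\end{itemize}
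The bounds depend only on $n$, $d$, $p$, $\rho$ and the constants in \eqref{K}, \eqref{growth} and \eqref{jones}. In particular, they depend neither on $\lambda$ nor on the sequence that defines $\OO$.
\end{teo}

The main theorem of \cite{MT1} deals with $\VV_\rho$ and $\OO$ for smooth truncations on Lipschitz graphs, and it requires bounds on $\nabla^2K$. Rough truncations were considered in \cite{Ma,MT2}. The strongest earlier result that we know is \cite[Theorem 1.1]{MT3}, which gives the above estimates for $\VV_\rho$ when $\mu$ is uniformly rectifiable, again with bounds on $\nabla^2K$. Theorem \ref{main} goes further in three respects.

First, bounds for $\VV_\rho$ control only $\lambda N_\lambda^{1/\rho}$, and they fail for $\rho=2$ (see \cite[Section 1]{MT1}). The exponent $1/2$ was known for Euclidean singular integrals \cite{JSW}; see also \cite{CDHX} for Calder\'on commutators. It seems to be new even for the Cauchy transform on a Lipschitz graph. Second, $\mu$ need not be Ahlfors-David regular. Under \eqref{growth} and \eqref{jones}, the $L^2(\mu)$ boundedness of the individual truncations is due to Girela-Sarri\'on \cite{Gi}. Third, we use only one derivative of $K$, while two are assumed in \cite{To2,Gi} even for the individual truncations.

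The hypotheses on $\mu$ cannot be weakened. Combining Theorem \ref{main} with results of Jaye, Nazarov and Tolsa \cite{JNT} and of D\k{a}browski and Tolsa \cite{DT}, we get the following.

\begin{teo}\label{char}
For a Radon measure $\mu$ in $\R^d$ without atoms, the following are equivalent:
\begin{itemize}
\item[(a)] $\mu$ satisfies \eqref{growth} and \eqref{jones}.
\item[(b)] The conclusions of Theorem \ref{main} hold for all odd kernels satisfying \eqref{K}.
\item[(c)] The oscillation of the Riesz transform, with $r_m=2^{-m}$, is bounded in $L^2(\mu)$.
\item[(d)] For every odd kernel with $|\nabla^jK(x)|\le C_j|x|^{-n-j}$ for all $j\ge0$, the operators $f\mapsto T_t(f\mu)$ are uniformly bounded in $L^2(\mu)$.
\end{itemize}
If $n=d-1$, they are also equivalent to
\begin{itemize}
\item[(e)] The operators $f\mapsto R_t(f\mu)$ are uniformly bounded in $L^2(\mu)$.
\end{itemize}
\end{teo}

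The operators here are initially defined on compactly supported functions. We do not prove that (e) implies (a) when $n<d-1$. This is the David-Semmes problem for general measures. A solution of its remaining Ahlfors-David regular cases has been announced in \cite{OA}; we do not use it.

The smoothness in \eqref{K} is also optimal. No weaker modulus of continuity suffices, and in particular no H\"older exponent below $1$.

\begin{teo}\label{sharp}
Let $\omega:[0,\infty)\to[0,\infty)$ be concave and nondecreasing, with $\omega(0)=0$ and $\omega(t)/t\to\infty$ as $t\to0$. There are a Lipschitz graph $\Gamma\subset\R^2$ and an odd kernel $K$ with
$$|K(x)|\le\frac C{|x|},\qquad|K(x)-K(x')|\le\frac C{|x|}\,\omega\Big(\frac{|x-x'|}{|x|}\Big)\quad\text{for }|x-x'|\le\frac{|x|}2,$$
whose truncations are not uniformly bounded in $L^2(\mathcal H^1|_\Gamma)$.
\end{teo}

Several ingredients of the proof come from earlier work. From \cite{MT1} we take the comparison with a martingale and the device of absorbing a bounded function into the measure. The splitting into long and short variation is classical \cite{JKRW,JSW}, and the use of Plancherel's theorem on differences of the parametrization goes back to \cite{MV}. The role of thin annuli for rough truncations appears in \cite{MT2,MT3}. We use the corona decomposition of Azzam and Tolsa \cite{AT}, in the form given in \cite{Gi}, and we follow the general scheme of \cite{To1,Gi} to pass from model surfaces to general measures. The main new points are an argument on curves that never differentiates $K$ twice, and a functional $H$ that measures concentration near spheres. With it, good-$\lambda$ inequalities become available for rough truncations.

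As direct applications of Theorem \ref{main}, the principal values $\lim_{t\to0}T_t\nu$ exist $\mu$-a.e.\ for every $\nu\in M(\R^d)$, and
$$\mu\{x:N_\lambda(\TT\nu(x))>m\}\le\frac{C\|\nu\|}{\lambda m^{1/2}}.$$
The same bound, with $\lambda=b-a$, holds for the number of upcrossings of $(a,b)$.

\section{Preliminaries}

Balls are closed, $m_Ef$ is the mean of $f$ on $E$, and $E_j$ denotes conditional expectation on the $j$-th generation of the lattice in use. The symbols $\lesssim$ and $\approx$ have their usual meaning. We fix $K$, $\rho>2$ and $\{r_m\}$. Constants never depend on $\{r_m\}$ or $\lambda$.

\subsection{The functional $\Phi_\lambda$. Martingales}
We treat the three functionals together by setting
$$\Phi_\lambda(a)^2=\VV_\rho(a)^2+\OO(a)^2+\sup\sum_m\lambda\big(|\Delta_ma|-\lambda\big)_+,$$
with the supremum over all chains. We write $\Phi_\lambda(a;I)$ if only chains in the interval $I$ are allowed. Notice that $\Phi_\lambda^2$ is convex in $a$, that $\Phi_\lambda(ca)=|c|\,\Phi_{\lambda/|c|}(a)$, and that
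$$\sup_{s,t}|a(s)-a(t)|+\lambda N_{2\lambda}(a)^{1/2}\lesssim\Phi_\lambda(a)\lesssim\VV_2(a)\le\VV_1(a).$$
The symbol $\lambda'$ stands for $c\lambda$, where $c\in(0,1]$ is a constant that may decrease from line to line. Thus $\Phi_\lambda\lesssim\Phi_{\lambda'}$ and $\Phi_\lambda(a+b)\lesssim\Phi_{\lambda'}(a)+\Phi_{\lambda'}(b)$. If at each point only boundedly many of the functions $a_i$ are nonzero, then clearly
\begin{equation}\label{overlap}
\VV_2\Big(\sum_ia_i\Big)^2\lesssim\sum_i\VV_2(a_i)^2.
\end{equation}

Let $\{M_j\}$ be a martingale on a $\sigma$-finite space, and let $a(t)=M_{j(t)}$, with $j(t)$ deterministic and nonincreasing. It is known that $\VV_\rho(a)$, $\OO(a)$ and $\lambda N_\lambda(a)^{1/2}$ have $L^2$ norm $\lesssim\sup_j\|M_j\|_2$ (see \cite{Le,PX,JKRW,JSW}). The last term of $\Phi_\lambda(a)^2$ is at most $\sum_{k\ge0}2^{k+1}\lambda^2N_{2^k\lambda}(a)$. Therefore
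\begin{equation}\label{lep}
\|\Phi_\lambda(a)\|_2\lesssim\sup_j\|M_j\|_2.
\end{equation}

\begin{lema}\label{glue}
Let $t_0>\dots>t_{M+1}>0$ and $I_m=[t_{m+1},t_m]$. For all functions $a,b$,
$$\Phi_\lambda(a;[t_{M+1},t_0])^2\lesssim\Phi_{\lambda'}(b)^2+\sum_{m=0}^M\big(\Phi_\lambda(a;I_m)^2+|a(t_m)-b(t_m)|^2\big).$$
\end{lema}

\begin{proof}
Take a chain. Its intervals that lie in a single $I_m$ are accounted for by the terms $\Phi_\lambda(a;I_m)$. Any other interval $[s,t]$ has in its interior a smallest and a largest point of the partition, say $t'\le t''$. Then $a(t)-a(s)$ equals $b(t'')-b(t')$ plus an error. This error is bounded by the values of $|a-b|$ at $t'$ and $t''$, plus $\Phi_\lambda(a;I_m)$ for the two $I_m$ containing $[s,t']$ and $[t'',t]$. Each $m$ is used boundedly many times, so the errors are controlled in $\ell^2$. The intervals $[t',t'']$ form a chain, which is admissible for $\OO$ if the original one is. To finish, use that $\lambda(|x+y|-\lambda)_+\le\lambda(|x|-\lambda/2)_++y^2$.
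\end{proof}

\subsection{Blurred measures}
A \emph{blurred measure} is a finite positive Borel measure $\pi$ on $\R^d\times[0,\infty)$. We think of a point $(y,\delta)$ as a position $y$ known up to an error $\delta$. The \emph{base} $\nu$ of $\pi$ is its marginal on $\R^d$. An ordinary measure is identified with the blurred measure for which $\delta=0$. Given $x\in\R^d$ and $\epsilon\ge0$, we always write
$$\tau=|x-y|,\qquad\eta=\epsilon+\delta,$$
and we define
$$H_\epsilon\pi(x)=\sup\bigg(\sum_m\Big(\int_{|\tau-t_m|<\eta}\frac{q_m\,d\pi}{(\tau+\eta)^n}\Big)^2\bigg)^{1/2}.$$
The supremum is over all finite families of numbers $t_m\in\R$ and Borel functions $q_m(y,\delta)\ge0$ with $\sum_mq_m\le1$. This quantity is monotone, homogeneous and subadditive in $\pi$. By Fatou's lemma, it is lower semicontinuous in $(x,\epsilon)$. We also set
$$\Lambda\pi(x)=\int_{\delta>0}\frac{\delta\,d\pi}{(\tau+\delta)^{n+1}},\qquad M^r\nu(x)=\sup_{s>r}\theta_\nu(x,s),$$
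so that
\begin{equation}\label{marc}
\int_{\eta>0}\frac{\eta\,d\pi}{(\tau+\eta)^{n+1}}\lesssim M^\epsilon\nu(x)+\Lambda\pi(x).
\end{equation}
If $\mu$ satisfies \eqref{growth} and $\psi\ge0$, then $\int\psi\,\Lambda\pi\,d\mu\lesssim\int M_\mu\psi\,d\nu$, where $M_\mu$ is the centered maximal operator of $\mu$. Hence
\begin{equation}\label{Lambda}
\|\Lambda\pi\|_{L^1(\mu)}\lesssim\|\nu\|,\qquad\text{and}\qquad\|\Lambda\pi\|_{L^2(\mu)}^2\lesssim\|\nu\|\quad\text{if }\nu\le\mu.
\end{equation}

Suppose that $(0,\infty)$ is partitioned into intervals $I$ whose endpoints have ratio at least $2$. The conditions $\tau\ge4\eta$ and $|\tau-t_m|<\eta$ force $\tau\in(4t_m/5,4t_m/3)$, and this interval meets at most two of the $I$. Using \eqref{marc} where $\tau<4\eta$, we get
\begin{equation}\label{split}
H_\epsilon\pi(x)^2\lesssim\big(M^\epsilon\nu(x)+\Lambda\pi(x)\big)^2+\sum_IH_\epsilon\big(\pi|_{\{\tau\in I,\ \tau\ge4\eta\}}\big)(x)^2.
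\end{equation}

The next lemma describes the effect of moving mass.

\begin{lema}\label{move}
Let $(y,\delta)$ and $(y',\delta')$ be measurable maps on a finite measure space $(\Omega,\Pi)$, with distributions $\pi,\pi'$ and bases $\nu,\nu'$. Given $x,x'\in\R^d$ and $\epsilon,\epsilon'\ge0$, put $h=|x-x'|+|y-y'|$ and $\eta'=\epsilon'+\delta'$.
\begin{itemize}
\item[(a)] If $\eta+h\le\eta'\lesssim\tau+\eta$ a.e., then $H_\epsilon\pi(x)\lesssim H_{\epsilon'}\pi'(x')$.
\item[(b)] If $h<\eta'\le\tau/4$ a.e., then
$$\VV_2\big(\TT\nu(x)-\TT\nu'(x')\big)\lesssim H_{\epsilon'}\pi'(x')+\Lambda\pi'(x')+M^{\epsilon'}\nu'(x').$$
\end{itemize}
\end{lema}

\begin{proof}
Let $\tau'=|x'-y'|$, so $|\tau-\tau'|\le h$. Taking conditional expectations, we see that the functions $q_m$ in the definition of $H_{\epsilon'}\pi'$ may be arbitrary measurable functions on $\Omega$. In (a), $|\tau-t|<\eta$ implies $|\tau'-t|<\eta'$, and $\tau'+\eta'\lesssim\tau+\eta$. So (a) follows.

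For (b), write $T_t\nu(x)-T_t\nu'(x')$ as
$$\int\chi_{\tau>t}\big(K(x-y)-K(x'-y')\big)\,d\Pi+\int(\chi_{\tau>t}-\chi_{\tau'>t})K(x'-y')\,d\Pi.$$
The $\VV_1$ norm of the first term is $\lesssim\int\eta'(\tau'+\eta')^{-n-1}d\Pi$, and \eqref{marc} applies. In the increment of the second term over $[s_m,t_m]$, the integrand is $O((\tau'+\eta')^{-n})$. It vanishes unless exactly one of $\tau,\tau'$ lies in $(s_m,t_m]$. At each point of $\Omega$ this happens for at most two values of $m$, and it forces $|\tau'-s_m|<\eta'$ or $|\tau'-t_m|<\eta'$. So the $\VV_2$ norm of the second term is $\lesssim H_{\epsilon'}\pi'(x')$.
\end{proof}

The quantity that we will estimate is
$$G^r_\lambda\pi(x)=\Phi_\lambda\big(\TT\nu(x);[r,\infty)\big)+\sup_{\epsilon\ge r}\big(H_\epsilon\pi(x)+H_\epsilon\nu(x)\big),\qquad r\ge0,$$
and we write $G_\lambda=G^0_\lambda$. It is Borel measurable in $(x,r)$, since $\TT\nu(x)$ is right continuous. If $\pi_1\pm\pi_2$ is a blurred measure, then $G^r_\lambda(\pi_1\pm\pi_2)\lesssim G^r_{\lambda'}\pi_1+G^r_{\lambda'}\pi_2$. We also have the trivial bound
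\begin{equation}\label{triv}
G^r_\lambda\pi(x)\lesssim\int(\tau+r)^{-n}\,d\nu.
\end{equation}

\begin{lema}\label{obs}
If $r>0$, $C\ge1$ and $|x-x'|+r'\le Cr$, then
$$G^r_\lambda\pi(x)\lesssim G^{r'}_{\lambda'}\pi(x')+M^r\nu(x).$$
\end{lema}

\begin{proof}
For the terms $H_\epsilon$, use Lemma \ref{move}(a) with $(y',\delta')=(y,\delta)$ and $\epsilon'=\epsilon+Cr$. Let $\nu_1$ be the restriction of $\nu$ to $B(x',10Cr)^c$. The $\VV_1$ norm of $\TT(\nu-\nu_1)(x)$ on $[r,\infty)$ is $\lesssim M^r\nu(x)$. Also, $T_t\nu_1(x')=T_{\max(t,10Cr)}\nu(x')$. Finally, Lemma \ref{move}(b), with $y'=y$, $\delta'=0$ and $\epsilon'=2Cr$, gives
$$\VV_2\big(\TT\nu_1(x)-\TT\nu_1(x')\big)\lesssim H_{2Cr}\nu(x')+M^r\nu(x).\qedhere$$
\end{proof}

\subsection{Two decompositions}
The first one is Tolsa's Calder\'on-Zygmund decomposition \cite[Lemma 2.14]{To3}.

\begin{lema}\label{CZ}
Let $\mu$ be a Radon measure, let $\nu$ be a finite positive measure with compact support, and let $\alpha>2^{d+1}\|\nu\|/\|\mu\|$. There are cubes $Q_i$ with bounded overlap such that $\mu(2Q_i)\lesssim\nu(Q_i)/\alpha$, $\mu(5Q_i)>0$, and $\nu\le\alpha\mu$ outside $\bigcup_iQ_i$. Put $w_i=\chi_{Q_i}/\sum_k\chi_{Q_k}$. Given cubes $R_i$ concentric with $Q_i$, with $\ell(R_i)>4\ell(Q_i)$ and $\mu(6R_i)\lesssim\mu(R_i)$, there are functions $\varphi_i\ge0$ supported in $R_i$ such that
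$$\int\varphi_i\,d\mu=\int w_i\,d\nu,\qquad\sum_i\varphi_i\lesssim\alpha,\qquad\|\varphi_i\|_\infty\,\mu(R_i)\lesssim\nu(Q_i).$$
\end{lema}

The second one is the corona decomposition of \cite{AT} on the David-Mattila lattice \cite{DM}, as stated in \cite[Sections 3 and 4]{Gi}.

\begin{teo}\label{corona}
Let $\nu$ satisfy \eqref{growth} and have compact support $E$. After a dilation, there are nested finite partitions $\DD_k$, $k\ge0$, of $E$ into Borel cells, with $\DD_0=\{R_0\}$. Each $Q\in\DD_k$ has a side length $\ell(Q)=A_0^{-k}$, where $A_0>5000$ is a constant, and it lies in a ball $B_Q$ with center $z_Q$ and $28\ell(Q)\le r(B_Q)\lesssim\ell(Q)$.

Moreover, there is a family $\Top$ of cells, containing $R_0$, with the properties below. For $R\in\Top$, we denote by $\Stop(R)$ the maximal cells of $\Top$ among the proper descendants of $R$, and we put $\Good(R)=R\setminus\bigcup_{Q\in\Stop(R)}Q$ and $\theta(R)=\nu(R)/\ell(R)^n$.
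\begin{itemize}
\item[(i)] $\nu(3.5B_R)\lesssim\nu(R)$, and for $0<t\le1$,
$$\nu\{x\in R:\dist(x,E\setminus R)\le t\,\ell(R)\}\lesssim t^{1/2}\nu(R).$$
\item[(ii)] $\nu(1.1B_Q)\lesssim\theta(R)\ell(Q)^n$ if $Q$ descends from $R$ but from no cell of $\Stop(R)$. Here every cell descends from itself.
\item[(iii)] There is a bilipschitz map $g_R:\R^n\to\R^d$, with uniformly bounded constant, whose image $\Gamma_R$ contains $\nu$-almost all of $\Good(R)$. For each $Q\in\Stop(R)$ there is a cell $\wit Q$, with $Q\subset\wit Q\subset R$, such that $B_{\wit Q}\cap\Gamma_R\ne\emptyset$ and
$$\int_{2B_{\wit Q}\setminus Q}|y-z_Q|^{-n}\,d\nu(y)\lesssim\theta(R).$$
\item[(iv)] $\sum_{R\in\Top}\theta(R)^2\nu(R)\lesssim\|\nu\|+\JJ(\nu)$.
\end{itemize}
\end{teo}

\section{Sketch of the proof of Theorem \ref{main}}

We say that $\mu$ satisfies the \emph{testing condition} if it satisfies \eqref{growth} and
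\begin{equation}\label{test}
\int_B(G_\lambda\pi)^2\,d\mu\lesssim\mu(dB)
\end{equation}
for all $\lambda>0$, all balls $B$, and all blurred measures $\pi$ with base $\nu\le\mu|_B$. Here $dB$ is the dilate of $B$ by the factor $d$. The proof rests on three theorems, each of which is used to obtain the next estimate. The first one deals with model surfaces.

\begin{teo}\label{model}
If $g:\R^n\to\R^d$ is bilipschitz, then the image of Lebesgue measure under $g$ satisfies the testing condition, with constants controlled by the bilipschitz constant.
\end{teo}

The second one turns local estimates into global ones. Given a $1$-Lipschitz function $D:\R^d\to[0,\infty)$, set
$$G^D_\lambda\pi(x)=G^{D(x)}_\lambda\pi(x),\qquad M^D_\mu\nu(x)=\sup_{r>D(x)}\frac{\nu(B(x,r))}{\mu(B(x,r))}.$$

\begin{teo}\label{extra}
Suppose that $\mu$ satisfies the testing condition. For every blurred measure $\pi$ with compactly supported base $\nu$, and for $1<p<\infty$,
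$$\|G^D_\lambda\pi\|_{L^p(\mu)}\lesssim\|M^D_\mu\nu\|_{L^p(\mu)},\qquad
\|G^D_\lambda\pi\|_{L^{1,\infty}(\mu)}\lesssim\|M^D_\mu\nu\|_{L^{1,\infty}(\mu)}.$$
\end{teo}

Applying these two results to the surfaces $\Gamma_R$ of Theorem \ref{corona}, we will obtain the third.

\begin{teo}\label{energy}
If the base $\nu$ of $\pi$ has compact support and satisfies \eqref{growth}, then
$$\int(G_\lambda\pi)^2\,d\nu\lesssim\|\nu\|+\JJ(\nu).$$
\end{teo}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi$ have base $\nu\le\mu|_B$. Then $G_\lambda\pi\lesssim G_{\lambda'}(\pi+\mu|_B)+G_{\lambda'}(\mu|_B)$, and both bases lie between $\mu|_B$ and $2\mu|_B$. The energy $\JJ$ is monotone and homogeneous of degree $3$, and there is a cube between $B$ and $dB$. So Theorem \ref{energy} and \eqref{jones} give \eqref{test}.

Now apply Theorem \ref{extra} with $D=0$. The centered maximal operator is bounded in $L^p(\mu)$ and from $M(\R^d)$ to $L^{1,\infty}(\mu)$. This gives the desired estimates for positive functions and measures with compact support. The general case follows by taking positive and negative parts and using Fatou's lemma.
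\end{proof}

\begin{remark}
The proof works if the truncations are defined by any fixed norm of class $C^{1,1}$ away from the origin; this regularity is used only for the function $\Xi$ in Subsection \ref{sshort}. On the graph of $A:\R^n\to\R^{d-n}$, take the norm whose unit ball is the $1$-neighborhood of $\{0\}\times B^{d-n}(0,\operatorname{Lip}A)$. The norm of $x-y$ is then the distance between the projections of $x$ and $y$ to $\R^n$. The smooth family of \cite{MT1} is an average of dilates of the resulting rough family. By convexity, its $L^p$ bounds, and the jump inequality, therefore hold under \eqref{K}. We do not consider the $H^1$ and $BMO$ endpoints of \cite{MT1} for rough truncations.
\end{remark}

\section{Proof of Theorem \ref{model}}

\subsection{Reduction to curves}
Let $\mu$ be the image measure. We may assume that $B$ meets $g(\R^n)$, that $\diam B=1$, and that $g^{-1}(B)\subset\{|x|\le C\}$. Then $\mu(dB)\approx1$, and $\nu$ is the image of $b\,dx$, where $0\le b\le1$ and $b=0$ outside $g^{-1}(B)$.

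With a smooth radial partition of unity, write $K=\sum_{i\ge0}K_i$ on $0<|z|\le1$, where $K_i$ is odd and supported in $2^{-i-1}\le|z|\le2^{-i+1}$. Put
$$k_i(r,z)=|r|^{n-1}\chi(2^ir)K_i(z),\qquad(r,z)\in\R\times\R^d,$$
where $\chi$ is an even bump function equal to $1$ on a sufficiently large interval. Then $k_i$ is odd, $|k_i|\lesssim2^i$ and $\operatorname{Lip}(k_i)\lesssim4^i$.

In polar coordinates around $x\in g^{-1}(B)$, the function $\TT\nu(g(x))$ is a constant times an average, over $\zeta\in S^{n-1}$, of the functions
$$t\mapsto\sum_{i\ge0}\int_{|\gamma(s)-\gamma(s')|>t}k_i\big(s-s',\gamma(s)-\gamma(s')\big)\,b(x_0+s'\zeta)\,ds'.$$
Here $x=x_0+s\zeta$ with $x_0\perp\zeta$, and $\gamma(s)=g(x_0+s\zeta)$. By the convexity of $\Phi_\lambda^2$ and Fubini's theorem, it suffices to work on each line. Write $b=(1+b)-1$. For each of the weights $w=1+b$ and $w=1$, take $\int_0^sw$ as a new parameter. This change of variable is bilipschitz, and it turns $w\,ds$ into Lebesgue measure.

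We are thus reduced to the following problem. Let $X=(h,\gamma):\R\to\R\times\R^d$ be Lipschitz, with $\gamma$ bilipschitz, and set
$$a_{s,i}(t)=\int_{|\gamma(s)-\gamma(s+u)|>t}k_i\big(X(s)-X(s+u)\big)\,du,\qquad a_s=\sum_{i\ge0}a_{s,i}.$$
We have to show that
\begin{equation}\label{curve}
\int_{|s|\le C}\Phi_\lambda(a_s)^2\,ds\lesssim1.
\end{equation}

Fix a constant $L\ge1$ with $|\gamma(s+u)-\gamma(s)|\ge4|u|/L$. We restrict the integral defining $a_{s,i}$ to $|u|\le L2^{-i}$, and we make $X$ constant on each component of $\R\setminus[-C-L,C+L]$. This changes nothing for $|s|\le C$, and now $\|X'\|_2\lesssim1$. Put
$$f_i(s)=\int_{|u|\le L2^{-i}}k_i\big(X(s)-X(s+u)\big)\,du.$$
For $|s|\le C$, the function $a_{s,i}(t)-f_i(s)\chi_{t<2^{-i}}$ vanishes outside $[2^{-i-1},2^{-i+1}]$, and $|f_i(s)|\le\VV_2(a_{s,i})$. So, by \eqref{overlap},
\begin{equation}\label{ls}
\Phi_\lambda(a_s)^2\lesssim\Phi_{\lambda'}\Big(t\mapsto\sum_{i\ge0:\,2^{-i}>t}f_i(s)\Big)^2+\sum_{i\ge0}\VV_2(a_{s,i})^2.
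\end{equation}
Both terms will be estimated by means of the numbers
$$\omega_{i,j}^2=\int|\widehat{X'}(\xi)|^2\min(1,2^i/|\xi|)^2\min(1,2^{-j}|\xi|)^2\,d\xi.$$
Summing the multipliers gives
\begin{equation}\label{omega}
\sum_{i\in\Z}\omega_{i,i+k}^2\lesssim(1+|k|)\min(1,4^{-k}),\qquad k\in\Z.
\end{equation}

\subsection{Estimate of the long variation}
Let $\Delta_hF=F(\cdot+h)-F$, and let $E_j$ refer to the dyadic intervals of length $2^{-j}$. Put $F_u(s)=k_i(X(s)-X(s+u))$. For $|u|\le L2^{-i}$ and $|h|\le2^{-j}$, Plancherel's theorem gives
$$\|\Delta_hF_u\|_2\lesssim4^i\|\Delta_h\Delta_uX\|_2\lesssim2^i\omega_{i,j}.$$
Integrating in $u$, we get
$$\|f_i-E_jf_i\|_2\lesssim\sup_{|h|\le2^{-j}}\|\Delta_hf_i\|_2\lesssim\omega_{i,j}.$$
Since $k_i$ is odd, $F_{-u}(s)=-F_u(s-u)$, and so
$$f_i(s)=\int_0^{L2^{-i}}\big(F_u(s)-F_u(s-u)\big)\,du.$$
Let $j\le i$. For a dyadic interval $I=[\alpha,\alpha+2^{-j})$,
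$$\int_I\big(F_u(s)-F_u(s-u)\big)\,ds=\int_{\alpha-u}^\alpha\Delta_{2^{-j}}F_u(s)\,ds.$$
The intervals $[\alpha-u,\alpha]$ have bounded overlap and length $\lesssim2^{-i}$. By the Cauchy-Schwarz inequality, $\|E_jf_i\|_2\lesssim2^{(j-i)/2}\omega_{i,j}$. Together with \eqref{omega}, these bounds give
\begin{equation}\label{ortho}
\sum_i\|f_i-E_{i+k}f_i\|_2^2+\sum_i\|E_{i-k}f_i\|_2^2\lesssim(1+k)2^{-k},\qquad k\ge0.
\end{equation}

Let $f=\sum_{0\le i\le N}f_i$. By orthogonality and \eqref{ortho},
$$\|f\|_2\le\sum_{k\in\Z}\Big(\sum_i\|(E_{i+k+1}-E_{i+k})f_i\|_2^2\Big)^{1/2}\lesssim1.$$
For $j\le N$, and with $i\geq0$ in all sums,
$$\sum_{i\le j}f_i-E_jf=\sum_{i\le j}(f_i-E_jf_i)-\sum_{j<i\le N}E_jf_i.$$
By \eqref{ortho} and Minkowski's inequality in $k=|i-j|$, this sequence has norm $\lesssim1$ in $L^2(\ell^2_j)$. Apply \eqref{lep} to $E_jf$ and let $N\to\infty$. It follows that the first term on the right side of \eqref{ls} has integral $\lesssim1$.

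\subsection{Estimate of the short variation}\label{sshort}
Bisect repeatedly the intervals $[-L2^{-i},0]$ and $[0,L2^{-i}]$, and say that the resulting intervals $J$ of length $L2^{-i-l}$ have level $l$. Set $v=m_{[s,s+2^{-i}]}X'$ and
$$p_{i,l}(s)^2=2^{-l}\sum_{J\text{ of level }l}|m_{s+J}X'-v|^2,\qquad A_i(s)=\sum_{l\ge0}2^{-l/2}p_{i,l}(s).$$
As a function of $s$, the difference $m_{s+J}X'-v$ is obtained from $X'$ by a Fourier multiplier that is $O(\min(2^{-i}|\xi|,1,2^{i+l}/|\xi|))$. Hence $\|p_{i,l}\|_2\lesssim\omega_{i+l,i}$, and \eqref{omega} yields
\begin{equation}\label{A}
\sum_{i\ge0}\|A_i\|_2^2\lesssim1.
\end{equation}
So \eqref{curve} will follow if we prove that $\VV_2(a_{s,i})\lesssim A_i(s)$ for $|s|\le C$.

By translation and scaling, take $s=0$, $i=0$ and $X(0)=0$, and drop these indices. Since $\VV_1(a)\lesssim1$, we may assume that $A$ is smaller than a suitable constant. Write $X(u)=uv+e(u)$, and let $v_1$ be the $\R^d$ component of $v$, so that $4/L\le|v_1|\lesssim1$. The piecewise linear interpolants of $e$ at levels $l-1$ and $l$ differ by a sum of disjoint tents, whose $\VV_2$ norm is $\lesssim2^{-l/2}p_l$. Thus, on $[-L,L]$,
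\begin{equation}\label{e}
\sup|e|+\VV_2(e)\lesssim A.
\end{equation}

Let $\mathcal F$ be the family of maximal intervals $J$ that have a child $J'$ with $|m_{J'}e'|>|v_1|/10$. The total length $\sigma_l$ of those of level $l$ is $\lesssim p_{l+1}^2$, so
\begin{equation}\label{stop}
\sum_l(2^{-l}\sigma_l)^{1/2}\lesssim A.
\end{equation}
Let $e^*$ be obtained from $e$ by linear interpolation on each $J\in\mathcal F$, and let $e^*_1$ be its $\R^d$ component. By maximality and the smallness of $A$, we have $|(e^*)'|\le|v_1|/10$ a.e. By Jensen's inequality, passing to $e^*$ does not increase the numbers $p_l$, so \eqref{e} holds for $e^*$ too. Set
$$\tau(u)=|\gamma(u)|,\qquad\gamma^*(u)=uv_1+e_1^*(u),\qquad\tau^*(u)=|\gamma^*(u)|.$$
Both $(\gamma^*)'(u)$ and $\gamma^*(u)/u$ are within $|v_1|/10$ of $v_1$. Hence $\tau^*$ is monotone and bilipschitz on each of $[-L,0]$ and $[0,L]$. Moreover, $|\tau-\tau^*|\lesssim|J|$ on each $J\in\mathcal F$, and $\tau=\tau^*$ elsewhere.

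We now modify $a(t)=\int_{-L}^L\chi_{\tau>t}\,k(-X(u))\,du$ in three steps. First we replace $k(-X(u))$ by $\psi(u)=k(-uv)$. By \eqref{e}, the error has $\VV_1$ norm $\lesssim A$. The function $\psi$ is odd and Lipschitz, it vanishes near $0$, and it is supported in $[-L/2,L/2]$.

Next we replace $\tau$ by $\tau^*$. The error coming from $J\in\mathcal F$ is $\int_J(\chi_{\tau>t}-\chi_{\tau^*>t})\psi\,du$. It has $\VV_1$ norm $\lesssim|J|$, and it vanishes for $t$ outside the $C|J|$-neighborhood of $\tau^*(J)$. At each level these neighborhoods have bounded overlap. By \eqref{overlap} and \eqref{stop}, the total error has $\VV_2$ norm $\lesssim A$.

Finally we replace $\tau^*(u)$ by $|uv_1|$, after which the integral vanishes because $\psi$ is odd. We consider the error from $u>0$; the other half is symmetric. Let $\Psi(u)=\int_u^\infty\psi$. The error is zero for $t\ge\tau^*(L)$, and at $t=\tau^*(u)$ it equals $\Xi(u,e_1^*(u))$, where
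$$\Xi(u,z)=\Psi(u)-\Psi\big(|uv_1+z|/|v_1|\big).$$
Since $\Psi'$ is Lipschitz and vanishes near $0$, the gradient of $\Xi$ is bounded and Lipschitz. Since also $\Xi(u,0)=0$, we get $|\partial_u\Xi(u,z)|\lesssim|z|$. The $\VV_2$ norm is invariant under monotone changes of variable. So this error has $\VV_2$ norm $\lesssim\VV_2(e^*)+\sup|e^*|\lesssim A$, and \eqref{curve} is proved.

\subsection{Estimate of $H_\epsilon\pi$}
Fix $x\in g^{-1}(B)$ and $\epsilon\ge0$. Let $\pi_i$ be the restriction of $\pi$ to $\{2^{-i-1}<\tau\le2^{-i},\ \tau\ge4\eta\}$, for $i\ge0$. Polar coordinates give $\pi_i=\int_{S^{n-1}}\pi_{i,\zeta}\,d\zeta$. Here $\pi_{i,\zeta}$ is carried by the pairs $(g(x+u\zeta),\delta)$ with $u>0$, and its marginal in $u$ is at most $u^{n-1}du$. Let $A_{i,\zeta}(x)$ be the function $A_i$ of the curve $s\mapsto(s,g(x_0+s\zeta))$, evaluated at the parameter of $x$. We claim that
\begin{equation}\label{ray}
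H_\epsilon\pi_{i,\zeta}(g(x))^2\lesssim A_{i,\zeta}(x)^2+\int\frac{\eta\,d\pi_{i,\zeta}}{(\tau+\eta)^{n+1}}.
\end{equation}

Normalize as in Subsection \ref{sshort}. Then $\tau+\eta\approx1$, the marginal in $u$ is $\lesssim du$ on $[0,L]$, and again we may assume that $A$ is small. Fix $t_m$ and $q_m$, with $q_m$ supported where $|\tau-t_m|<\eta$.

Consider first the pairs $(u,\delta)$ such that $u$ lies in some $J\in\mathcal F$ of level $l$ with $|J|>\eta$. There $|\tau^*-t_m|\lesssim2^{-l}$ on the support of $q_m$. So each $q_m$ has integral $\lesssim2^{-l}$ on this set, and the sum of these integrals is $\lesssim\sigma_l$. By \eqref{stop}, all the levels together contribute $\lesssim A$ to $H_\epsilon$.

On the remaining pairs, $|\tau^*-t_m|\lesssim\eta$ on the support of $q_m$. The part of this support where $\eta\le\eta_0$ therefore has mass $\lesssim\eta_0$. Writing $(\int q_m)^2$ as a double integral and integrating first in the variable with the smaller $\eta$, we get $(\int q_m)^2\lesssim\int q_m\eta$. Summing in $m$ proves \eqref{ray}.

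By \eqref{split}, Minkowski's inequality, \eqref{ray} and \eqref{marc},
$$\sup_\epsilon H_\epsilon\pi(g(x))^2\lesssim1+\Lambda\pi(g(x))^2+\int_{S^{n-1}}\sum_{i\ge0}A_{i,\zeta}(x)^2\,d\zeta.$$
By \eqref{Lambda} and \eqref{A}, this has integral $\lesssim1$ over $g^{-1}(B)$. The term $H_\epsilon\nu$ is the case $\delta=0$. The theorem follows.\qed

\section{Proof of Theorem \ref{extra}}

\subsection{A local weak type estimate}
\begin{lema}\label{local}
Let $B$ be a ball, $m=\mu(4dB)$ and $\beta>0$. Suppose that the base $\nu$ of $\pi$ is supported in $2B$ and that $\|\nu\|\le\beta m$. Then, for $A>2^{d+1}$,
$$\mu\{x\in B:G_\lambda\pi(x)>A^2\beta\}\lesssim m/A.$$
\end{lema}

\begin{proof}
Let $\alpha=A\beta$. If a blurred measure $\sigma$ has mass at most $\|\nu\|$ and base $\lesssim\alpha\mu$, then
\begin{equation}\label{good}
\int_B(G_\lambda\sigma)^2\,d\mu\lesssim\alpha^2m.
\end{equation}
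Indeed, \eqref{test} and homogeneity apply to the part of $\sigma$ over $2B$. By \eqref{triv}, the rest contributes $\lesssim\|\nu\|/r(B)^n\lesssim\beta$ at every point of $B$.

Apply Lemma \ref{CZ} at height $\alpha$. Put $L=20d$ and $L_1=d^2L$. Let $R_i$ be the first of the cubes $L_1^kQ_i$, $k\ge1$, such that $\mu(L_1R_i)\le L_1^{n+1}\mu(R_i)$; it exists by \eqref{growth}. Let $z_i$ be its center, $c_i=\|\varphi_i\|_\infty$, and
$$u(x)=\sum_i\frac{\nu(Q_i)}{|x-z_i|^n}\,\chi_{LR_i\setminus2Q_i}(x),\qquad v(x)=\sum_ic_i\,\chi_{LR_i}(x).$$
The $n$-dimensional densities of the cubes $L_1^kQ_i$ between $Q_i$ and $R_i$ grow geometrically, and they are bounded by \eqref{growth}. Hence $\int_{LR_i\setminus2Q_i}|x-z_i|^{-n}d\mu\lesssim1$, and so $\int(u+v)\,d\mu\lesssim\|\nu\|$.

Define $\wit\pi$ as follows. Over the complement of $\bigcup_iQ_i$ we leave $\pi$ unchanged. In each piece $w_i\pi$ we replace $y$ by a point $y'$ distributed proportionally to $\varphi_i\mu$, and we replace $\delta$ by $\delta+2\diam R_i$. Let $\wit\nu$ be the blurred measure obtained in the same way from $\nu$. Both have the base
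$$\nu_0=\nu|_{(\bigcup_iQ_i)^c}+\sum_i\varphi_i\mu\lesssim\alpha\mu,$$
so \eqref{good} applies to them.

Fix $x\notin\bigcup_i2Q_i$, and call $i$ \emph{near} if $x\in LR_i$. By \eqref{triv}, the pieces $w_i\pi$ with $i$ near contribute $\lesssim u(x)$ to $G_\lambda\pi(x)$. For the other indices, $\tau\ge8\diam R_i$ on $R_i$, so both parts of Lemma \ref{move} apply with $x'=x$. We use (a) with $\epsilon'=\epsilon$, and (b) for $\nu$ with $\epsilon'=0$. Since
$$\nu=\nu_0+\sum_{i\text{ not near}}(w_i\nu-\varphi_i\mu)+\sum_{i\text{ near}}w_i\nu-\sum_{i\text{ near}}\varphi_i\mu,$$
we obtain, at the point $x$,
$$G_\lambda\pi\lesssim G_{\lambda'}\wit\pi+G_{\lambda'}\wit\nu+u+\Lambda\wit\nu+\alpha+P,\qquad
P=\Phi_{\lambda'}\Big(\sum_{i\text{ near}}\TT(\varphi_i\mu)\Big).$$

Let $Z=\bigcup_i2Q_i\cup\{u+v+\Lambda\wit\nu>\alpha\}$. By \eqref{Lambda}, $\mu(Z)\lesssim\|\nu\|/\alpha\le m/A$. Outside $Z$, the weights $c_i/\alpha$ with $i$ near have sum at most $1$. By convexity,
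$$P^2\le\sum_i\frac{c_i}\alpha\,\chi_{LR_i}\,\Phi_{\lambda'}\Big(\TT\Big(\frac\alpha{c_i}\varphi_i\mu\Big)\Big)^2\quad\text{outside }Z.$$
Apply \eqref{test} to the ball circumscribed about $LR_i$, whose $d$-dilate lies in $L_1R_i$. This gives
$$\int_{Z^c}P^2\,d\mu\lesssim\alpha\sum_ic_i\,\mu(R_i)\lesssim\alpha\|\nu\|\le\alpha^2m.$$
Therefore $\int_{B\setminus Z}(G_\lambda\pi)^2d\mu\lesssim\alpha^2m$, and Chebyshev's inequality at height $A\alpha$ finishes the proof.
\end{proof}

\subsection{The good-$\lambda$ inequality}
Write $F_\lambda=G^D_\lambda\pi$. We claim that there is a constant $C_1$ such that, for all $\alpha>0$ and $A>2^{d+1}$,
\begin{equation}\label{gl}
\mu\{F_\lambda>C_1\alpha,\ M^D_\mu\nu\le\alpha/A^2\}\le\frac CA\,\mu\{F_{\lambda'}>\alpha\}.
\end{equation}

By \eqref{triv}, the set $\{x\in\R^d:F_{\lambda'}(x)>\alpha\}$ is bounded. Let $\Omega$ be any bounded open set containing it. If $C_1$ is large, $\Omega$ contains $\{F_\lambda>C_1\alpha\}$. Take a Whitney covering of $\Omega$ by balls $B_j$ of radii $\ell_j\approx\dist(B_j,\Omega^c)$, such that the balls $4dB_j$ lie in $\Omega$ and have bounded overlap.

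Let $x\in B_j$ satisfy $M^D_\mu\nu(x)\le\beta:=\alpha/A^2$. Choose $x'\notin\Omega$ with $|x-x'|\lesssim\ell_j$, and put $r=\max(D(x),\ell_j)$. Then $D(x')\lesssim r$, so Lemma \ref{obs} and \eqref{growth} give $G^r_\lambda\pi(x)\lesssim\alpha$. This settles the case $D(x)\ge\ell_j$.

Suppose that $D(x)<\ell_j$, and let $\pi_j$ be the part of $\pi$ over $2B_j$. Then
$$\nu(2B_j)\le\nu(B(x,3\ell_j))\le\beta\mu(4dB_j).$$
The measure $\pi-\pi_j$ is carried by $\{\tau>\ell_j\}$. So Lemma \ref{move}(a), with $\epsilon'=\epsilon+\ell_j$, and \eqref{triv} give
$$G_\lambda(\pi-\pi_j)(x)\lesssim G^{\ell_j}_\lambda(\pi-\pi_j)(x)\lesssim G^{\ell_j}_{\lambda'}\pi(x)+\nu(2B_j)\,\ell_j^{-n}\lesssim\alpha.$$
Hence $F_\lambda(x)\lesssim\alpha+G_{\lambda'}\pi_j(x)$. By Lemma \ref{local}, the left side of \eqref{gl} is $\lesssim\sum_j\mu(4dB_j)/A\lesssim\mu(\Omega)/A$. Outer regularity gives \eqref{gl}.

By \eqref{triv} and \eqref{growth}, $\mu\{F_\lambda>\alpha\}\le C(\nu)(1+1/\alpha)$ for all $\lambda$. So, for each $N$, the quantities
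$$\sup_\lambda\int_0^N\alpha^{p-1}\mu\{F_\lambda>\alpha\}\,d\alpha\qquad\text{and}\qquad\sup_\lambda\sup_{\alpha\le N}\alpha\,\mu\{F_\lambda>\alpha\}$$
are finite. Insert \eqref{gl} with $A$ large, absorb the term coming from its right side, and let $N\to\infty$. This proves the theorem.\qed

\section{Proof of Theorem \ref{energy}}

Apply Theorem \ref{corona} to $\nu$. For $R\in\Top$ and $x\in Q\in\Stop(R)$, set $s_R(x)=\ell(Q)$ and $t_R(x)=\ell(\wit Q)$. On $\Good(R)$, set $s_R=t_R=0$. Let $I_R(x)=[s_R(x),\ell(R)]\setminus\{0\}$. As $R$ runs over the cells of $\Top$ containing $x$, these intervals tile $(0,1]$.

If $x$ belongs to a cell $Q$, then $B(x,\ell(Q))\subset1.1B_Q$. So (ii) gives
\begin{equation}\label{dens}
\theta_\nu(x,r)\lesssim\theta(R)\qquad\text{for }x\in R,\ r\in I_R(x).
\end{equation}
Also, for $\nu$-a.e.\ $x\in R$,
\begin{equation}\label{gap}
\dist(x,\Gamma_R)\lesssim t_R(x),\qquad\int_{s_R(x)<\tau\le t_R(x)}\tau^{-n}\,d\nu\lesssim\theta(R).
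\end{equation}
For the last bound, use \eqref{dens} where $\tau\le Cs_R(x)$, and use (iii) elsewhere, since there $\tau\approx|y-z_Q|$.

\subsection{Estimate on a single tree}
Fix $R\in\Top$. Let $\pi_R$ and $\nu_R$ be the parts of $\pi$ and $\nu$ over $\{y:\dist(y,R)\le\ell(R)\}$. By (i), $\|\nu_R\|\lesssim\nu(R)$. For $x\in R$, put
$$Y_R(x)=\theta(R)+G^{t_R(x)}_{\lambda'}\pi_R(x).$$
By \eqref{gap}, and Lemma \ref{move}(a) with $\epsilon'=\epsilon+t_R(x)$ on $\{\tau>t_R(x)\}$,
\begin{equation}\label{Y1}
\Phi_\lambda\big(\TT\nu(x);I_R(x)\big)+\sup_\epsilon H_\epsilon\big(\pi|_{\{s_R(x)<\tau\le\ell(R)\}}\big)(x)\lesssim Y_R(x).
\end{equation}
We will show that
\begin{equation}\label{Y2}
\int_RY_R^2\,d\nu\lesssim\theta(R)^2\nu(R).
\end{equation}

Consider the $1$-Lipschitz function $D(z)=\inf_{x\in R}(|z-x|+t_R(x))$. If $r>D(z)$, then $B(z,r)\subset B(x,2r)$ for some $x\in R$ with $s_R(x)\le r$. By \eqref{dens} and the bound on $\|\nu_R\|$,
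\begin{equation}\label{floor}
\nu_R(B(z,r))\lesssim\theta(R)r^n\qquad\text{for }r>D(z).
\end{equation}
Let $\sigma$ be the image of Lebesgue measure under $g_R$. For $z\in\Gamma_R$ we have $\sigma(B(z,r))\approx r^n$, and thus
$$M^D_\sigma\nu_R(z)\lesssim\theta(R)\big(1+\dist(z,R)/\ell(R)\big)^{-n}.$$
By Theorems \ref{model} and \ref{extra},
\begin{equation}\label{onG}
\int(G^D_{\lambda'}\pi_R)^2\,d\sigma\lesssim\theta(R)^2\ell(R)^n.
\end{equation}

For $\alpha>\theta(R)$ and a large constant $C_2$, let
$$Z_\alpha=\{x\in R:Y_R(x)>C_2\alpha\},\qquad U_\alpha=\{z\in\Gamma_R:G^D_{\lambda'}\pi_R(z)>\alpha\}.$$
Suppose that $x\in Z_\alpha$ and $t_R(x)>0$. For a suitable $C$, the set $\Gamma_R\cap B(x,Ct_R(x))$ has $\sigma$-measure $\approx t_R(x)^n$, and $D\lesssim t_R(x)$ on it. By Lemma \ref{obs} and \eqref{floor}, this set lies in $U_\alpha$. The $5r$-covering lemma and \eqref{floor} then give $\nu(Z_\alpha\setminus\Good(R))\lesssim\theta(R)\sigma(U_\alpha)$.

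On $\Good(R)$ we have $D=0$, so almost all of $Z_\alpha\cap\Good(R)$ lies in $U_\alpha$. Moreover $\nu|_{\Good(R)}\lesssim\theta(R)\sigma$, by \eqref{dens} and differentiation of measures. Altogether, $\nu(Z_\alpha)\lesssim\theta(R)\sigma(U_\alpha)$. Integrating in $\alpha$ and using \eqref{onG}, we get \eqref{Y2}.

\subsection{Summation over the trees}
Put $\mathcal E=\|\nu\|+\JJ(\nu)$. Since $\|\nu\|\lesssim1$, the region $\tau>1$ contributes $O(1)$ to $G_\lambda\pi$. By \eqref{split} and \eqref{Y1},
$$\sup_\epsilon H_\epsilon\pi(x)^2\lesssim1+\Lambda\pi(x)^2+\sum_{R\in\Top:\,x\in R}Y_R(x)^2.$$
By \eqref{Lambda}, \eqref{Y2} and (iv), this has integral $\lesssim\mathcal E$. The same holds for $H_\epsilon\nu$.

It remains to estimate $\Phi_\lambda(\TT\nu;(0,1])$. For $R\in\Top$ and $x\in R$, set
$$\Theta_R(x)^2=\sum_{j\in\Z}2^{-|j|/4}\theta_\nu(x,2^j\ell(R))^2,\qquad e_R(x)=\Theta_R(x)+(m_R\Theta_R^2)^{1/2},$$
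with means taken with respect to $\nu$. Let $R_0\supset R_1\supset\cdots$ be the cells of $\Top$ containing $x$. The radius $2^j\ell(R_m)$ either lies in $I_{R_k}(x)$ for some $k$ with $|k-m|\le|j|$, or it exceeds $1$. In the second case $m\le|j|$ and the density is $\lesssim\theta(R_0)$. So \eqref{dens} gives $\sum_m\Theta_{R_m}(x)^2\lesssim\sum_m\theta(R_m)^2$, and hence
\begin{equation}\label{eR}
\sum_{R\in\Top}\int_Re_R^2\,d\nu\lesssim\mathcal E.
\end{equation}

Fix $0<\epsilon<1$ and let $F=T_\epsilon\nu$, which is a bounded function. We claim that
\begin{equation}\label{avg}
|m_RF-T_{\ell(R)}\nu(x)|\lesssim e_R(x)\qquad\text{if }x\in R\in\Top,\ \ell(R)\ge\epsilon.
\end{equation}
Write $\ell=\ell(R)$. For $z\in R$, the smoothness of $K$ gives
$$|T_\ell\nu(z)-T_\ell\nu(x)|\lesssim\int\frac{\ell\,d\nu(y)}{(|x-y|+\ell)^{n+1}}\lesssim\Theta_R(x).$$
In $m_R(F-T_\ell\nu)$, the pairs of points that both lie in $R$ cancel, because $K$ is odd. Therefore, by (i) and the Cauchy-Schwarz inequality,
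\begin{align*}
|m_R(F-T_\ell\nu)|&\lesssim\sum_{j\ge0}m_R\big(\chi_{\{\dist(\cdot,E\setminus R)\le2^{-j}\ell\}}\,\theta_\nu(\cdot,2^{-j}\ell)\big)\\
&\lesssim\sum_{j\ge0}2^{-j/4}\big(m_R\,\theta_\nu(\cdot,2^{-j}\ell)^2\big)^{1/2}\lesssim(m_R\Theta_R^2)^{1/2}.
\end{align*}
This proves \eqref{avg}.

For $R\in\Top$ with $\ell(R)\ge\epsilon$, define $F_R$ as follows. It equals $m_QF-m_RF$ on each $Q\in\Stop(R)$ with $\ell(Q)\ge\epsilon$, it equals $F-m_RF$ on the rest of $R$, and it vanishes outside $R$. These functions are orthogonal in $L^2(\nu)$, and their sum is $F-m_{R_0}F=F$. By \eqref{avg} and \eqref{Y1},
$$|F_R|\lesssim Y_R+e_R+\sum_{Q\in\Stop(R)}\chi_Q\,e_Q\quad\text{on }R.$$
Hence $\|F\|_{L^2(\nu)}^2\lesssim\mathcal E$, by \eqref{Y2}, \eqref{eR} and (iv).

Finally, let $b_x(t)=E_{k(t)}F(x)$, where $k(t)$ is the largest $k\ge0$ with $A_0^{-k}\ge\min(t,1)$. Then $b_x(\ell(R))=m_RF$ for $x\in R$. Apply Lemma \ref{glue} to the partition of $[\epsilon,1]$ by the points $\ell(R_m)$. By \eqref{Y1} and \eqref{avg},
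$$\Phi_\lambda\big(\TT\nu(x);[\epsilon,1]\big)^2\lesssim\Phi_{\lambda'}(b_x)^2+\sum_{R\in\Top:\,x\in R}\big(Y_R(x)^2+e_R(x)^2\big).$$
By \eqref{lep} and the preceding estimates, the right side has integral $\lesssim\mathcal E$. Letting $\epsilon\to0$ completes the proof.\qed

\section{Proof of Theorems \ref{char} and \ref{sharp}}

\subsection{The condition on the measure}
Fix a smooth nonincreasing function $\varphi\ge0$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and supported in $[0,2)$, and set
$$S_\mu f(x)^2=\int_0^\infty\Big|\int\frac{x-y}{t^{n+1}}\,\varphi\Big(\frac{|x-y|}t\Big)f(y)\,d\mu(y)\Big|^2\,\frac{dt}t.$$
It is proved in \cite{JNT} that, for $\mu$ without atoms, (a), (d) and the $L^2(\mu)$ boundedness of $S_\mu$ are equivalent. It is proved in \cite{DT} that (e) implies (d) when $n=d-1$, and the converse is trivial. Theorem \ref{main} says that (a) implies (b), and clearly (b) implies (c). So it is enough to show that (c) implies the boundedness of $S_\mu$.

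Let $u(r)=r^{n+1}\varphi(r)$. Since $\int_0^2u'=0$, the inner integral above equals
$$\int_0^2u'(r)\big(R_{rt}(f\mu)(x)-R_t(f\mu)(x)\big)\,dr.$$
The interval between $rt$ and $t$ meets $O(1+|\log r|)$ of the intervals $[2^{-m-1},2^{-m}]$. So the difference in the integrand has $L^2(dt/t)$ norm at most $C(1+|\log r|)$ times the oscillation in (c). By Minkowski's inequality, this oscillation dominates $S_\mu f$ pointwise, up to a constant. Theorem \ref{char} follows.\qed

\subsection{The condition on the kernel}
Since $\omega(t)/t\to\infty$, there are numbers $\beta_j>0$, $j\ge1$, with $\sum_j\beta_j^2\le1/4$ and $\sum_j\omega(\beta_j)^2=\infty$. Let $c>0$ be a small absolute constant. Choose powers of two $\ell_j$ with $\ell_1=1/2$ and $\ell_{j+1}\le c\beta_j\ell_j$. Let $h_j$ equal $1$ on the left half and $-1$ on the right half of every dyadic interval of length $2\ell_j$. Define
$$S_0=0,\qquad U_j=\{x\in[0,1):|S_{j-1}(x)|\le1\},\qquad S_j=S_{j-1}+\beta_jh_j\chi_{U_j}.$$
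This martingale is bounded by $2$, and $|U_j|\ge1-\|S_{j-1}\|_2^2\ge3/4$. Let $\Gamma$ be the graph of $A(x)=\int_0^x\lim_jS_j$. Notice that $|A(x)-\int_0^xS_j|\lesssim c\beta_j\ell_j$.

Take smooth functions $\phi$ and $\zeta$ such that $\phi\ge0$ is nonzero and supported in $[1/4,1/2]$, and $\chi_{[-2,2]}\le\zeta\le\chi_{[-3,3]}$. Set
$$K_j(u,v)=\frac{\omega(\beta_j)}u\,\phi\Big(\frac{|u|}{\ell_j}\Big)\zeta\Big(\frac vu\Big)\exp\Big(\frac{i\pi v}{2\beta_ju}\Big).$$
These kernels are odd, and they are supported in the disjoint annuli $\ell_j/4\le|z|\le2\ell_j$. They satisfy $|K_j|\lesssim\omega(\beta_j)/\ell_j$ and $|\nabla K_j|\lesssim\omega(\beta_j)/(\beta_j\ell_j^2)$. By concavity, $\omega(\beta_j)\min(1,t/\beta_j)\le\omega(t)$. So $K=\sum_j\varepsilon_jK_j$ satisfies the required bounds for every choice of signs $\varepsilon_j$.

Put $f_j(x)=\int K_j(u,A(x)-A(x-u))\,du$. Let $p$ be the midpoint of a dyadic interval of length $2\ell_j$ contained in $U_j$, and let $m$ be the value of $S_{j-1}$ there. For $|x-p|\le c\ell_j$ and $\ell_j/4\le|u|\le\ell_j/2$,
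$$\frac{A(x)-A(x-u)}u=m+\beta_j\operatorname{sgn}u+O(c\beta_j).$$
Pairing $u$ with $-u$, we get
$$|f_j(x)|=\omega(\beta_j)\Big|\int_0^\infty\phi\Big(\frac u{\ell_j}\Big)\big(2i+O(c)\big)\frac{du}u\Big|\gtrsim\omega(\beta_j).$$
These points $x$ fill a fixed proportion of $[0,1]$, so $\|f_j\|_{L^2[0,1]}\gtrsim\omega(\beta_j)$. By the parallelogram law, we can choose the signs inductively so that
$$\Big\|\sum_{j\le N}\varepsilon_jf_j\Big\|_{L^2[0,1]}^2\ge\sum_{j\le N}\|f_j\|_{L^2[0,1]}^2\longrightarrow\infty.$$

Let $\nu$ be the lift to $\Gamma$ of Lebesgue measure on $[-1,2]$. It has compact support and bounded density with respect to $\mathcal H^1|_\Gamma$. For $x\in[0,1]$ we have
$$T_{\ell_N/8}\nu(x,A(x))=\sum_{j\le N}\varepsilon_jf_j(x).$$
Hence the truncations of $K$ are not uniformly bounded in $L^2(\mathcal H^1|_\Gamma)$, and the same is true for its real or its imaginary part. This proves Theorem \ref{sharp}.\qed

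\end{document}
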